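\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{enumerate}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand\R{{\mathbb R}}
\newcommand\Nz{{\mathcal N}}
\newcommand\Ds{{\mathcal D}}

\begin{document}

\title[Exact multiplicity of self-similar solutions]{Exact multiplicity of sign-changing self-similar solutions of the nonlinear heat equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $N\ge 1$, $\alpha >0$ and $(N-2)\alpha <4$. We count the radially symmetric self-similar solutions of $u_t=\Delta u+|u|^\alpha u$ on $\R^N$ with initial value $\mu |x|^{-\frac 2\alpha}$, $\mu \neq 0$. For every integer $m\ge M(N,\alpha )$ there is a threshold $\mu _m$ such that exactly two of these solutions have $m$ zeros if $|\mu |<\mu _m$, exactly one if $|\mu |=\mu _m$, and none if $|\mu |>\mu _m$. For large $|\mu |$ there are no other radially symmetric self-similar solutions, and the least possible number of zeros is asymptotic to $C|\mu |^\nu \exp (\frac {\alpha ^2}{4(\alpha +4)}|\mu |^\alpha )$ with an explicit exponent $\nu$. We also show that the restriction $m\ge M(N,\alpha )$ cannot be removed.
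\end{abstract}

\maketitle

\section{Introduction} \label{sIntro}

In this paper we determine the number of radially symmetric self-similar solutions of
\begin{equation} \label{NLH}
u_t=\Delta u+|u|^\alpha u,\qquad t>0,\ x\in \R^N,
\end{equation}
which have the initial value $\mu |x|^{-\frac 2\alpha}$ and a prescribed large number of zeros. Unless otherwise stated, we assume
\begin{equation} \label{sub}
N\ge 1,\qquad \alpha >0,\qquad (N-2)\alpha <4 .
\end{equation}
Cazenave, Dickstein, Naumkin and Weissler~\cite[Theorems~1.1 and~1.4]{CDNW} proved that for every $\mu \ne 0$ there is an integer $m_0$ such that, for each $m\ge m_0$, at least two such solutions have exactly $m$ zeros. Let $m_0(\mu )$ be the least integer with this property. Their shooting argument gives no upper bound on the number of solutions, and no information on the growth of $m_0(\mu )$ beyond the fact that $m_0(\mu )\to \infty$ as $|\mu |\to \infty$, see~\cite[Appendix~B]{CDNW}.

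We settle both points. First, once $m$ exceeds a bound which is \emph{independent of $\mu$}, we obtain the exact number of solutions for every $\mu \neq 0$. Second, we find the precise rate of growth of $m_0(\mu )$, which turns out to be exponential in $|\mu |^\alpha$. Third, for all large $|\mu |$ we obtain the complete list of radially symmetric self-similar solutions. This is the regime of greatest interest in~\cite{CDNW}, since the initial value then admits no local solution of constant sign.

We need some notation. The function $u(t,x)=t^{-\frac 1\alpha}f(x/\sqrt t)$ is a classical solution of~\eqref{NLH} if and only if its profile $f\in C^2(\R^N)$ solves
\begin{equation} \label{ell}
\Delta f+\frac 12x\cdot \nabla f+\frac 1\alpha f+|f|^\alpha f=0 .
\end{equation}
Only these regular self-similar solutions are considered here. The radially symmetric (even, if $N=1$) profiles are the solutions $f_a$, $a\in \R$, of
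\begin{equation} \label{ode}
f''+\Bigl( \frac {N-1}r+\frac r2\Bigr) f'+\frac 1\alpha f+|f|^\alpha f=0
\end{equation}
with $f_a(0)=a$, $f_a'(0)=0$. By a theorem of Haraux and Weissler~\cite{HW}, for every $\alpha >0$ and $a\in \R$ the solution $f_a$ is global and
\begin{equation*}
L(a)=\lim _{r\to \infty}r^{\frac 2\alpha}f_a(r)
\end{equation*}
exists and is finite. For $a\ne 0$, let $\Nz (a)$ be the number of zeros of $f_a$ in $(0,\infty )$. As $t\downarrow 0$, the solution $u$ with profile $f_a$ converges to $L(a)|x|^{-\frac 2\alpha}$, uniformly outside every neighborhood of the origin. It has all the regularity and convergence properties listed in~\cite[Theorem~1.1]{CDNW}; in particular it solves the integral form of~\eqref{NLH} if $\alpha >\frac 2N$. (See~\cite[Lemma~2.8]{CDNW}.) Our problem is therefore to count the numbers $a$ with $L(a)=\mu$ and $\Nz (a)=m$. For $\mu >0$ we set
\begin{equation} \label{Xi}
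\Xi (\mu )=\mu ^\nu \exp \Bigl( \frac {\alpha ^2}{4(\alpha +4)}\,\mu ^\alpha \Bigr) ,\qquad \nu =\frac {\alpha \bigl( (N+2)\alpha +6\bigr)}{2(\alpha +4)} .
\end{equation}
Our main result is the following.

\begin{theorem} \label{tMain}
Assume~\eqref{sub}. There exist an integer $M\ge 1$, a strictly increasing sequence $(\mu _m)_{m\ge M}\subset (0,\infty )$ and a constant $C_*>0$, all depending only on $N$ and $\alpha$, with the following properties.
\begin{enumerate}[{\rm (i)}]
\item Let $m\ge M$ and $\mu \ne 0$. The number of radially symmetric self-similar solutions of~\eqref{NLH} with initial value $\mu |x|^{-\frac 2\alpha}$ whose profile has exactly $m$ zeros is
\begin{equation*}
2\ \text{ if }|\mu |<\mu _m,\qquad 1\ \text{ if }|\mu |=\mu _m,\qquad 0\ \text{ if }|\mu |>\mu _m .
\end{equation*}
\item $m\sim C_*\,\Xi (\mu _m)$ as $m\to \infty$. In particular, $\mu _m^\alpha \sim \frac {4(\alpha +4)}{\alpha ^2}\log m$.
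\item If $|\mu |$ is sufficiently large, then every radially symmetric self-similar solution with initial value $\mu |x|^{-\frac 2\alpha}$ is among those counted in~{\rm (i)}. Moreover,
\begin{equation*}
m_0(\mu )=\min \{ m\ge M;\ \mu _m>|\mu |\} \sim C_*\,\Xi (|\mu |)\quad \text{as }|\mu |\to \infty .
\end{equation*}
\end{enumerate}
\end{theorem}

It is natural to conjecture that there are never more than two solutions with given $\mu$ and $m$. This is false, and $M$ cannot even be chosen independently of $\alpha$.

\begin{theorem} \label{tFour}
Let $N\ge 7$. There exists an open interval $I\neq \emptyset$ in $(0,\infty )$ with the following property. Given any $m\ge 0$, if $\alpha <\frac 4{N-2}$ is sufficiently close to $\frac 4{N-2}$, then for every $\mu \in I$ there are at least four radially symmetric self-similar solutions of~\eqref{NLH} with initial value $\mu |x|^{-\frac 2\alpha}$ whose profiles have exactly $m$ zeros.
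\end{theorem}

The condition $(N-2)\alpha <4$ is also necessary, even if radial symmetry is given up: when it fails and $|\mu |$ is large, equation~\eqref{ell} has no solution at all which is asymptotic to $\mu |x|^{-\frac 2\alpha}$. See Appendix~\ref{sApp}. On the other hand, our proof does not give an explicit value of $M$, and Theorem~\ref{tMain} makes no claim about nonradial solutions.

\begin{remark}
Apart from~\cite{CDNW}, the closest earlier results are the following.
\begin{enumerate}[{\rm (i)}]
\item The case $\mu =0$ is studied in~\cite{HW,W}. The profile with $L(a)=0$ and $m$ zeros is unique up to sign if $(N-2)\alpha <2$, by~\cite{Y}. For $m=0$, uniqueness in the rest of the subcritical range is due to~\cite{DH}.
\item For positive profiles, lower bounds on the number of solutions are obtained in~\cite{SW,N1,N2}. In particular, if $\frac 2N<\alpha <\frac 4{N-2}$, there are at least two for $\mu$ below a certain threshold, and none above it. Theorem~\ref{tFour} with $m=0$ shows that there can be more than two.
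\item The solutions of~\cite{CDNW} are used in~\cite{CDNW2} to treat initial values which equal $\mu |x|^{-\frac 2\alpha}$ only near the origin. Singular profiles are studied in~\cite{CDNW3,N3}.
\end{enumerate}
We are not aware of an earlier upper bound on the number of sign-changing profiles with given $\mu \ne 0$ and $m$, nor of a quantitative estimate of $m_0(\mu )$ for large $|\mu |$.
\end{remark}

The exponential in~\eqref{Xi} has a simple formal explanation. The solution of $u_t=|u|^\alpha u$ with initial value $\mu |x|^{-\frac 2\alpha}$ blows up when $|x|^2/t=\alpha |\mu |^\alpha$. Accordingly, the last zero of the profile cannot lie much to the left of $r=(\alpha |\mu |^\alpha )^{\frac 12}$. Going from there towards the origin, the damping term in~\eqref{ode} amplifies the oscillations, and multiplies their frequency by roughly $\exp (\frac \alpha {\alpha +4}\frac {r^2}4)$.

To prove Theorem~\ref{tMain}, we show that every large critical point of $L$ is a nondegenerate maximum of $|L|$. Deducing exact multiplicity from the direction of the turning points is a classical strategy, see~\cite{KLO,OS}. The difficulty is that the nonlinearity is alternately convex and concave along $f_a$, so that $L''$ is a sum of many terms of both signs. We use a change of variables which removes the first order term of~\eqref{ode} and leaves the nonlinearity with a constant coefficient. The associated Pohozaev-type energy is familiar from uniqueness proofs for positive solutions~\cite{KL,KT,ShW}. We also use the action-angle variables of the superlinear oscillator, as in~\cite{DZ}. The key new observation is that, in the new variables, the reciprocal of the slope at a zero is a \emph{convex} function of the position of that zero, and that this convexity is handed on from each zero to the next (Lemma~\ref{lBar}). At the last zero, it is just what is needed to determine the sign of $L''$.

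In Section~\ref{sProof} we deduce Theorem~\ref{tMain} from four propositions, which are established in Sections~\ref{sInf} to~\ref{sAs}. Section~\ref{sFour} contains the proof of Theorem~\ref{tFour}.

\section{Proof of Theorem~\ref{tMain}} \label{sProof}

Theorem~\ref{tMain} is a consequence of the following description of the graph of $L$.

\begin{theorem} \label{tL}
Assume~\eqref{sub}. There exist $M\ge 1$ and numbers $0<a_{M-1}<a_M<\cdots$ tending to $\infty$ such that the following holds for $m\ge M$.
\begin{enumerate}[{\rm (i)}]
\item $\{ a>0;\ \Nz (a)\ge m\} =(a_{m-1},\infty )$.
\item The function $(-1)^mL$ vanishes at $a_{m-1}$ and $a_m$. In $(a_{m-1},a_m)$ it is positive and has exactly one critical point, which is a nondegenerate maximum.
\item The maximum values $\mu _m$ are strictly increasing, and $m/\Xi (\mu _m)$ has a finite, positive limit $C_*$.
\end{enumerate}
\end{theorem}

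Throughout the paper we write
\begin{gather*}
b=\frac 2\alpha ,\qquad \beta =b(N-2-b),\qquad \kappa =2b+2-N,\\
\sigma =\frac 2{\alpha +4},\qquad \gamma =\frac \alpha {\alpha +4},\qquad P(r)=r^{N-1}e^{\frac {r^2}4},\qquad c=\frac {P'}P=\frac {N-1}r+\frac r2 .
\end{gather*}
Thus $2\sigma +\gamma =1$ and $\sigma =b\gamma$. Each of the conditions $\kappa >0$ and $\gamma (N-1)<1$ is equivalent to $(N-2)\alpha <4$. We let $\ell (h)=\lim _{r\to \infty}r^bh(r)$ whenever this limit exists and is finite. The linearization of~\eqref{ode} at a solution $f$ is
\begin{equation} \label{lin}
\phi ''+c\phi '+\Bigl( \frac 1\alpha +(\alpha +1)|f|^\alpha \Bigr) \phi =0 .
\end{equation}
The first proposition collects some elementary facts, valid for all $\alpha >0$.

\begin{proposition} \label{pInf}
Let $r_0>0$ and let $f$ be a solution of~\eqref{ode} on $[r_0,\infty )$ for which $\ell (f)$ exists.
\begin{enumerate}[{\rm (i)}]
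\item We have $(r^bf)'=O(r^{-3})$. The limit $\ell$ also exists for all nearby values of $\alpha$ and of the Cauchy data at $r_0$. As elements of $L^\infty (r_0,\infty )$, the functions $r^bf$ and $(r^bf)'$ depend continuously on $\alpha$ and the data. They are $C^1$ functions of the data, and analytic ones if $r^bf$ is bounded away from $0$.
\item For every solution $\phi \not \equiv 0$ of~\eqref{lin}, $\ell (\phi )$ exists. If $\ell (\phi )=0$, then $P\phi \sim 2c_\phi r^{b-1}$ for some $c_\phi \ne 0$, and
\begin{equation} \label{wr}
P(\phi h'-\phi 'h)\to c_\phi \,\ell (h)\quad \text{as }r\to \infty
\end{equation}
whenever $\ell (h)$ exists and $h'=O(r^{-b})$.
\item $\Nz$ is bounded on bounded subsets of $(0,\infty )$. If $\overline a>0$, then $\Nz (\overline a)\le \Nz (a)\le \Nz (\overline a)+1$ for $a$ close to $\overline a$. If $L(\overline a)\ne 0$, then $\Nz$ is constant near $\overline a$.
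\end{enumerate}
\end{proposition}

In particular $L\in C^1(\R )$ and $L'(a)=\ell (\partial _af_a)$. We next introduce the change of variables
\begin{equation*}
s=s(r)=\int _0^rP^{-\gamma},\qquad S=s(\infty )<\infty ,\qquad v(s)=P(r)^\sigma f(r).
\end{equation*}
For any function $f$ one has $v_{ss}-Vv=P^{\sigma +2\gamma}(f''+cf'+\frac 1\alpha f)$, where
\begin{equation*}
V(s)=P(r)^{2\gamma}Q(r),\qquad Q=\sigma c'+\sigma (1-\sigma )c^2-\frac 1\alpha .
\end{equation*}
Hence~\eqref{ode} becomes
\begin{equation} \label{veq}
v''+|v|^\alpha v=V(s)v,\qquad 0<s<S .
\end{equation}
Wronskians are transformed according to $v_1v_2'-v_1'v_2=P(f_1f_2'-f_1'f_2)$. The derivatives of $V$ are $V^{(i)}=P^{(2+i)\gamma}Q_i$, where $Q_0=Q$ and $Q_{i+1}=Q_i'+(2+i)\gamma cQ_i$ are Laurent polynomials in $r$. Since $s$ is comparable to $rP^{-\gamma}$ near $r=0$, and
\begin{equation} \label{Sms}
S-s\sim \frac 2{\gamma r}P(r)^{-\gamma}\quad \text{as }r\to \infty ,
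\end{equation}
we obtain for $0\le i\le 3$
\begin{equation} \label{Vas}
V^{(i)}(s)=O(s^{-2-i})\text{ as }s\to 0,\qquad V^{(i)}(s)\sim \frac {(i+1)!\,b(b+1)}{(S-s)^{2+i}}\text{ as }s\to S.
\end{equation}

For $a>0$ and $1\le j\le \Nz (a)$, let $r_j(a)$ be the $j$-th zero of $f_a$, and set
\begin{equation*}
s_j(a)=s(r_j(a)),\qquad R_j(a)=\frac 1{|v'(s_j(a))|} .
\end{equation*}

\begin{proposition} \label{pConv}
The functions $s_j$ and $R_j$ are of class $C^2$ and have the following properties.
\begin{enumerate}[{\rm (i)}]
\item Each of them is defined for all large $a$. As $a\to \infty$, $s_j\to 0$ and $s_j^{b+1}/R_j$ has a finite, positive limit, which is strictly increasing in $j$.
\item As $a\to \infty$, the last zero of $f_a$ tends to $\infty$, and $\max \{ R_j(a);\ s_j(a)\le \overline s\} \to 0$ for every $\overline s\in (0,S)$.
\item There exist $j_0$ and $a_*$ such that, if $a\ge a_*$ and $j_0\le j\le \Nz (a)$, then
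\begin{equation} \label{conv}
\frac {ds_j}{da}<0,\qquad \frac {dR_j}{ds_j}>0,\qquad \frac {d^2R_j}{ds_j^2}>0 .
\end{equation}
\end{enumerate}
\end{proposition}

\begin{proposition} \label{pFold}
There exists $a^*\ge a_*$ such that, if $a\ge a^*$ and $L'(a)=0$, then $L$ is $C^2$ near $a$ and $L(a)L''(a)<0$.
\end{proposition}

The last ingredient concerns the neighborhood of the last zero. We call $d=(2/\overline r)^{b+1}|f'(\overline r)|$ the \emph{reduced slope} of $f$ at a zero $\overline r$. Given $\overline r,d>0$, let $f_{\overline r,d}$ be the solution of~\eqref{ode} with $f(\overline r)=0$, $f'(\overline r)=(\overline r/2)^{b+1}d$, and write $\ell (\overline r,d)=\ell (f_{\overline r,d})$. Let $F_d$ be the solution of
\begin{equation} \label{model}
F''+F'+|F|^\alpha F=0,\qquad F(0)=0,\quad F'(0)=d,
\end{equation}
and let $\Ds$ be the set of $d>0$ such that $F_d>0$ on $(0,\infty )$ and $F_d'/F_d\to 0$ at $\infty$.

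\begin{proposition} \label{pAs}
There exist functions ${\mathcal A}:(0,\infty )\to (0,\infty )$ and ${\mathcal B}:\Ds \to \R$ such that the following holds whenever $\overline r_k\to \infty$.
\begin{enumerate}[{\rm (i)}]
\item Suppose $\overline r_k$ is the $m_k$-th zero of a profile $f_a$, with reduced slope $d_k$. If $m_k\to \infty$ and $d_k\to d>0$, then $m_k\,(S-s(\overline r_k))\to {\mathcal A}(d)$.
\item Suppose $d_k\to d\in \Ds$. For large $k$, the function $f_{\overline r_k,d_k}$ is positive on $(\overline r_k,\infty )$, the numbers $\ell (\overline r_k,d_k)$ and $\partial _{\overline r}\ell (\overline r_k,d_k)$ exist and are positive, and
\begin{equation*}
\alpha \,\ell (\overline r_k,d_k)^\alpha -\overline r_k^2+8\Bigl( 1+\frac 1\alpha \Bigr) \log \overline r_k\to {\mathcal B}(d).
\end{equation*}
\item Suppose $\overline r_k$ is the last zero of $f_{\overline a_k}$, where $\overline a_k\to \infty$ and $L'(\overline a_k)=0$. Then a subsequence of the corresponding reduced slopes converges to a point of $\Ds$.
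\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem~$\ref{tL}$]
Choose $M$ larger than $j_0$ and than $\sup _{(0,a^*]}\Nz$, and let $m\ge M$. The set $O_m=\{ a>0;\ \Nz (a)\ge m\}$ is an open subset of $(a^*,\infty )$ which contains all large $a$. Since zeros are simple, $r_m(a)\to \infty$ as $a\in O_m$ approaches a boundary point of $O_m$. By~\eqref{conv}, $r_m$ decreases on each component of $O_m$, so no component has a finite right endpoint. Hence $O_m=(a_{m-1},\infty )$ for some $a_{m-1}\ge a^*$, and $r_m$ is a decreasing bijection from $O_m$ onto $(0,\infty )$. Proposition~\ref{pInf}~(iii) shows that $a_{m-1}<a_m$, $a_m\to \infty$ and $L(a_{m-1})=0$.

On $(a_{m-1},a_m)$ we have $\Nz =m$, hence $(-1)^mL\ge 0$. A zero of $L$ in this interval would be a critical point, which Proposition~\ref{pFold} excludes. By the same proposition, every critical point of $(-1)^mL$ in the interval is a nondegenerate maximum, so there is exactly one. This proves (i) and~(ii).

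For $r>0$, let $d_m(r)$ be the reduced slope at $r$ of the unique profile $f_a$, $a>0$, with $r_m(a)=r$. Thus
\begin{equation} \label{dR}
d_m(r)=\frac 1{R_m}\Bigl( \frac 2rP(r)^{-\gamma}\Bigr) ^{b+1} .
\end{equation}
By~\eqref{conv}, the continuous function $d_m$ decreases to $0$ as $r\to \infty$. By Proposition~\ref{pConv}~(ii), $d_m(r)\to \infty$ as $m\to \infty$ for each fixed $r$. The graphs of $d_m$ and $d_{m+1}$ do not meet, by uniqueness for the Cauchy problem. Proposition~\ref{pConv}~(i) gives their order for small $r$, so that
\begin{equation} \label{order}
d_m(r)<d_{m+1}(r),\qquad r>0 .
\end{equation}

Consider a sequence of profiles whose $m$-th zeros $\overline r$ and reduced slopes satisfy $m\to \infty$, $\overline r\to \infty$ and $d_m(\overline r)\to d\in \Ds$. By Proposition~\ref{pAs}~(ii), these profiles eventually have exactly $m$ zeros, and $\mu =|L(a)|$ satisfies
\begin{equation*}
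\overline r\sim (\alpha \mu ^\alpha )^{\frac 12},\qquad e^{\frac \gamma 4\overline r^2}\sim e^{-\frac \gamma 4{\mathcal B}(d)}\,\overline r^{\,2\gamma (1+\frac 1\alpha )}e^{\frac {\alpha \gamma}4\mu ^\alpha} .
\end{equation*}
Moreover $m\sim \frac \gamma 2{\mathcal A}(d)\,\overline r^{\,1+\gamma (N-1)}e^{\frac \gamma 4\overline r^2}$, by Proposition~\ref{pAs}~(i) and~\eqref{Sms}. Since $\nu =\frac \alpha 2(1+\gamma (N-1))+\gamma (\alpha +1)$, it follows that
\begin{equation} \label{Cd}
\frac m{\Xi (\mu )}\to {\mathcal C}(d),
\end{equation}
where ${\mathcal C}(d)\in (0,\infty )$ depends only on $d$.

Let $\overline r_m$ be the last zero of the profile which realizes $\mu _m$, and $\overline d_m=d_m(\overline r_m)$. Then $\overline r_m\to \infty$. By Proposition~\ref{pAs}~(iii), every subsequence has a further subsequence along which $\overline d_m\to d\in \Ds$, hence $m/\Xi (\mu _m)\to {\mathcal C}(d)$. On the other hand, given any $d\in \Ds$, the equation $d_m(\overline r)=d$ has a solution for large $m$, which tends to $\infty$. The corresponding $\mu$ is at most $\mu _m$, so~\eqref{Cd} yields $\limsup m/\Xi (\mu _m)\le {\mathcal C}(d)$. Consequently ${\mathcal C}$ attains its infimum $C_*>0$ on $\Ds$, and $m/\Xi (\mu _m)\to C_*$.

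Finally, suppose $\mu _{m+1}\le \mu _m$ along a subsequence. We may assume $\overline d_m\to d\in \Ds$. Since Proposition~\ref{pAs}~(ii) applies to arbitrary sequences, for large $m$ and \emph{all} $\overline r\ge \overline r_m$ the function $f_{\overline r,\overline d_m}$ is positive on $(\overline r,\infty )$ and $\partial _{\overline r}\ell (\overline r,\overline d_m)>0$. By~\eqref{order} there is $\overline r>\overline r_m$ with $d_{m+1}(\overline r)=\overline d_m$. Therefore $\mu _{m+1}\ge \ell (\overline r,\overline d_m)>\ell (\overline r_m,\overline d_m)=\mu _m$, a contradiction. Thus (iii) holds after increasing $M$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{tMain}$]
Since $f_{-a}=-f_a$, the solutions to be counted correspond bijectively to the numbers $a>0$ with $|L(a)|=|\mu |$ and $\Nz (a)=m$. So (i) and (ii) follow from Theorem~\ref{tL}. If $|\mu |>\max _{[0,a_M]}|L|$, there is no solution with $M$ or fewer zeros. Then $\mu _{m_0(\mu )-1}\le |\mu |<\mu _{m_0(\mu )}$ by~(i), and (iii) follows from~(ii).
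\end{proof}

\section{The profile equation at infinity} \label{sInf}

We prove Proposition~\ref{pInf}. Let $\widetilde P=r^{-2b}P$ and $g(z)=|z|^\alpha z-\beta z$. The function $z=r^bf$ satisfies
\begin{equation} \label{zeq}
(\widetilde Pz')'+r^{-2}\widetilde Pg(z)=0 ,
\end{equation}
that is,
\begin{equation*}
z(r)=z(r_0)+z'(r_0)\,{\mathcal G}(r,r_0)-\int _{r_0}^r{\mathcal G}(r,\xi )\,\xi ^{-2}g(z(\xi ))\,d\xi ,
\end{equation*}
where ${\mathcal G}(r,\xi )=\widetilde P(\xi )\int _\xi ^r\widetilde P^{-1}\le C/\xi$. This is a Volterra equation whose kernel is bounded by the integrable function $C\xi ^{-3}$. Its linearization is therefore invertible in $C([r_0,\infty ])$, and the implicit function theorem gives the statements of~(i) about $z$. Those about $z'$ follow by integrating~\eqref{zeq} once, since $\widetilde P(r)^{-1}\int _{r_0}^r\xi ^{-2}\widetilde P\,d\xi =O(r^{-3})$.

If $\phi$ solves~\eqref{lin}, then $\psi =r^b\phi$ solves the linearized Volterra equation. So $\psi$ has a finite limit and $\psi '=O(r^{-3})$. The solution $\psi _1$ with data $(1,0)$ at a sufficiently large point has a nonzero limit, which we normalize to be $1$. The solutions with limit $0$ are then $\psi =c_\phi \psi _1\int _r^\infty \widetilde P^{-1}\psi _1^{-2}$. They satisfy $P\phi \sim 2c_\phi r^{b-1}$ and $P\phi '\sim -c_\phi r^b$, which proves~(ii).

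The energy
\begin{equation} \label{en}
\frac 12f'^2+\frac 1{2\alpha}f^2+\frac 1{\alpha +2}|f|^{\alpha +2}
\end{equation}
is nonincreasing along solutions of~\eqref{ode}, so $|f_a|\le |a|$. The function $y=P^{\frac 12}f_a$ satisfies $y''=(\frac {c^2}4+\frac {c'}2-\frac 1\alpha -|f_a|^\alpha )y$. For $a$ in a bounded set, the coefficient is positive on a fixed interval $[\widehat r,\infty )$, where $f_a$ therefore has at most one zero. On $[0,\widehat r]$ the functions $f_a/a$, extended to $a=0$ by continuity, have simple zeros and depend continuously on $a$ in $C^1$. This gives the first two assertions of~(iii), where for the second we choose $\widehat r$ with $f_{\overline a}\ne 0$ on $[\widehat r,\infty )$. The last assertion follows from~(i).

\section{Convexity of the nodal curves} \label{sConv}

In this section we prove Proposition~\ref{pConv}.

\subsection{Polar coordinates}
Let $\Phi$ be the solution of $\Phi ''+|\Phi |^\alpha \Phi =0$, $\Phi (0)=0$, $\Phi '(0)=1$. It is periodic and of class $C^3$, and its zeros are the multiples of some $\varpi >0$. If $y''+|y|^\alpha y={\mathcal F}$ and $(y,y')\ne (0,0)$, write $y=\rho ^b\Phi (\theta )$, $y'=\rho ^{b+1}\Phi '(\theta )$. Then $\rho ^{2b+2}=y'^2+\frac 2{\alpha +2}|y|^{\alpha +2}$ and
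\begin{equation} \label{polar}
\rho '=\frac {\Phi '(\theta ){\mathcal F}}{(b+1)\rho ^b},\qquad \theta '=\rho -\frac {b\,\Phi (\theta ){\mathcal F}}{(b+1)\rho ^{b+1}} .
\end{equation}
If ${\mathcal F}$ is linear in $(y,y')$ with smooth coefficients, this is a system of class $C^2$. Hence, for every $\alpha >0$, the pair $(y,y')$ is a $C^2$ function of the independent variable, the data and any parameters. Near $r=0$, where $f_a$ does not vanish, smooth dependence is standard. Thus $v$ and $v'$ are $C^2$ functions of $(s,a)$, and $s_j$, $R_j$ are $C^2$.

We apply~\eqref{polar} to~\eqref{veq}, with $\theta =j\varpi$ at $s=s_j$. Let
\begin{equation*}
H=\frac 12v'^2+\frac {|v|^{\alpha +2}}{\alpha +2}-\frac 12Vv^2,\qquad \text{so that}\quad H'=-\frac 12V'v^2 .
\end{equation*}
We have $2H=\rho ^{2b+2}(1-\eta )$, where $\eta =V\Phi (\theta )^2/\rho ^2$. In the region $H>0$ we set
\begin{equation*}
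R=(2H)^{-\frac 12},\qquad w=R^{\frac 1{b+1}} .
\end{equation*}
Note that $R=R_j$ at $s=s_j$. Since
\begin{equation} \label{eta}
\eta (1-\eta )^{-\frac 1{b+1}}=Vw^2\Phi (\theta )^2
\end{equation}
and the left-hand side is a diffeomorphism of $(-\infty ,1)$ onto $\R$, $\eta$ is a smooth function of $Vw^2\Phi ^2$. Moreover $\theta '=\rho (1-\frac {b\eta}{b+1})>0$. Taking $\theta$ as the independent variable, we obtain the system
\begin{equation} \label{sys}
\begin{split}
\frac {ds}{d\theta}&=A(\theta ,s,R):=w\,(1-\eta )^{\frac 1{2b+2}}\Bigl( 1-\frac {b\eta}{b+1}\Bigr) ^{-1},\\
\frac {dR}{d\theta}&=B(\theta ,s,R):=\frac 12RV'w^2\Phi ^2(1-\eta )^{-\frac b{b+1}}A .
\end{split}
\end{equation}

\subsection{The zeros in a bounded interval}
We have $f_a(r)=aU(a^{\frac \alpha 2}r;\varepsilon )$, where $\varepsilon =a^{-\alpha}$ and
\begin{equation*}
U''+\frac {N-1}rU'+\varepsilon \Bigl( \frac r2U'+\frac 1\alpha U\Bigr) +|U|^\alpha U=0,\qquad U(0)=1,\quad U'(0)=0 .
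\end{equation*}
For $\varepsilon =0$, the function $z(\tau )=r^bU(r)$, $\tau =\log r$, solves $z''+|z|^\alpha z=\kappa z'+\beta z$. Its energy
\begin{equation} \label{EF}
E=\frac 12z'^2-\frac \beta 2z^2+\frac 1{\alpha +2}|z|^{\alpha +2}
\end{equation}
satisfies $E'=\kappa z'^2$ and $E(-\infty )=0$, so it is positive and strictly increasing. If $E$ were bounded, the orbit would accumulate at an equilibrium, which is impossible because $E\le 0$ at all equilibria. Thus $E\to \infty$. In~\eqref{polar} we then have $\rho \to \infty$ and $\theta '=\rho +O(1)$. So $U(\cdot \,;0)$ has infinitely many zeros, and the values of $r^{b+1}|U'|=\sqrt {2E}$ at these zeros increase strictly to $\infty$.

Let $X=s/w$, and let $X_j$, $w_j$ be the values of $X$, $w$ at $s_j$. Write $s(r)=r^\delta h(r^2)$, where $\delta =1-\gamma (N-1)>0$ and $h$ is smooth and positive. If $y_j(\varepsilon )$ is the $j$-th zero of $U$, then $r_j=\sqrt \varepsilon \,y_j$ and
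\begin{equation*}
X_j^{b+1}=\frac {s_j^{b+1}}{R_j}=\bigl( h(r_j^2)e^{\frac \gamma 4r_j^2}\bigr) ^{b+1}\,y_j^{b+1}|U'(y_j;\varepsilon )| .
\end{equation*}
This proves Proposition~\ref{pConv}~(i). From now on we use the parameter $\lambda =\frac \delta 2\log \varepsilon$, which is a decreasing function of $a$. For fixed $j$, the quantities $X_j$ and $\log w_j-\lambda$ are $C^2$ functions of $\varepsilon$ near $0$. Hence
\begin{equation} \label{start}
\partial _\lambda ^iX_j\to 0,\qquad \partial _\lambda ^i(\log w_j-\lambda )\to 0\qquad \text{as }a\to \infty ,\quad i=1,2 .
\end{equation}

\begin{lemma} \label{lIn}
Let $\overline s\in (0,S)$. There exists $j_0$ such that the following holds for large $a$. On $[s_{j_0},\overline s]$ we have $H>0$, and both $w/w_{j_0}$ and $w\,\frac {d\theta}{ds}$ lie in $[\frac 12,2]$. The inequalities~\eqref{conv} hold at every zero in this interval. Moreover, for each fixed $s\in (0,\overline s]$, we have $w(s)/w(\overline s)\to 1$ and $w\,\frac {d\theta}{ds}\to 1$ as $a\to \infty$.
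\end{lemma}

\begin{proof}
In the variables $(X,\log w)$, the system~\eqref{sys} takes the form
\begin{equation*}
\frac {dX}{d\theta}=1+{\mathcal R}_1,\qquad \frac {d\log w}{d\theta}={\mathcal R}_2 .
\end{equation*}
Here ${\mathcal R}_1,{\mathcal R}_2$ are smooth functions of $X^{-2}s^2V\Phi ^2$, $X^{-2}s^3V'\Phi ^2$ and $X^{-1}$ which vanish when the first two arguments vanish, and $s=Xw$. By~\eqref{Vas}, if $s\le \overline s$ and $X\ge 1$, then ${\mathcal R}_1$, ${\mathcal R}_2$ and their derivatives of order at most $2$ with respect to $(X,\log w)$ are bounded by $CX^{-2}$. Also $A/w=1+O(X^{-2})$.

We can make $X_{j_0}$ as large as we wish by taking first $j_0$ and then $a$ large. As long as $s\le \overline s$, we then have $dX/d\theta \ge \frac 12$, so that $\int X^{-2}d\theta \le 2/X_{j_0}$. Thus $\log (w/w_{j_0})=O(1/X_{j_0})$, and the solution stays in the region $H>0$ until $s=\overline s$. Since $w_{j_0}\to 0$, we have $X(s)\to \infty$ as $a\to \infty$ for fixed $s$. The same estimate, started at $s$, gives the last assertion.

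By Gronwall's inequality applied to the variational equations, the flow from $\theta =j_0\varpi$ to $\theta =j\varpi$ has Jacobian matrix ${\rm Id}+O(1/X_{j_0})$ and second derivatives $O(1/X_{j_0})$, uniformly in $j$. In view of~\eqref{start}, the first two $\lambda$-derivatives of $X_j$ and of $\log w_j-\lambda$ are therefore as small as we wish. Since $\log s_j=\log w_j+\log X_j$ and $\log R_j=(b+1)\log w_j$, the three quantities
\begin{equation*}
\partial _\lambda \log s_j,\qquad \frac {s_j}{R_j}\frac {dR_j}{ds_j},\qquad \frac {s_j^2}{R_j}\frac {d^2R_j}{ds_j^2}
\end{equation*}
are as close as we wish to $1$, $b+1$ and $b(b+1)$. This gives~\eqref{conv}.
\end{proof}

Lemma~\ref{lIn} shows that $w\to 0$ uniformly on $[s_{j_0},\overline s]$, and that every fixed subinterval of $(0,\overline s)$ contains zeros of $v$ when $a$ is large. Proposition~\ref{pConv}~(ii) follows.

\subsection{Propagation of the convexity}
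Near $s=S$ the potential is no longer a small perturbation, and we rely instead on the structure of~\eqref{sys}. Set $q=V'/V$ and $J=V'V^{-\frac 32}$. By~\eqref{Vas}, given $\epsilon >0$ there is $s_*<S$ such that
\begin{equation} \label{sstar}
V>0,\quad q>0,\quad q'>0,\quad \Bigl| \frac {J'}J\Bigr| \le \epsilon q,\quad \Bigl| \frac {J''}J\Bigr| \le \epsilon q^2\qquad \text{on }[s_*,S).
\end{equation}
(Note that $J$ would be constant if $V$ were exactly a multiple of $(S-s)^{-2}$.)

\begin{lemma} \label{lBar}
Let $\epsilon$ be sufficiently small, depending on $\alpha$. Let $k>0$ be a constant and $D=\partial _s+k\partial _R$. For all $\theta \in \R$, $s\in [s_*,S)$ and $R>0$,
\begin{equation*}
\partial _RA\ge 0,\qquad \partial _sB\ge 0,\qquad D^2B-kD^2A\ge 0 .
\end{equation*}
\end{lemma}

\begin{proof}
By continuity we may fix $\theta$ with $\Phi (\theta )\ne 0$, so that $0<\eta <1$. Let
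\begin{equation*}
y=\frac \eta {b+1-b\eta}\in (0,1),\qquad x=by .
\end{equation*}
These are functions of $\log (Vw^2)$ alone, and a dot denotes the derivative with respect to this variable. From~\eqref{eta} we get $\dot y=y(1-y)(1+x)$. Since $1-\eta =\frac {1-y}{1+x}$, we may write~\eqref{sys} as $A=V^{-\frac 12}A_0$ and $B=\frac {b+1}2RJB_0$, where
\begin{equation*}
A_0=(Vw^2)^{\frac 12}(1+x)^{\frac {2b+1}{2b+2}}(1-y)^{\frac 1{2b+2}},\qquad B_0=\frac y{1-y}A_0 .
\end{equation*}
The logarithmic derivatives of $A_0$ and $B_0$ are
\begin{equation*}
\Gamma _1:=\frac {\dot A_0}{A_0}=(1-y)\Bigl( \frac 12+x\Bigr) ,\qquad \Gamma _2:=\frac {\dot B_0}{B_0}=\Gamma _1+1+x .
\end{equation*}
Therefore $\partial _RA=\frac {2\Gamma _1A}{(b+1)R}>0$ and $\partial _sB=B(\Gamma _2q+J'/J)>0$.

Let $p=\frac {2k}{(b+1)R}>0$. We have
\begin{equation*}
D\log (Vw^2)=p+q,\qquad Dp=-\frac {b+1}2p^2,\qquad Dq=\frac 12q^2+q\frac {J'}J .
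\end{equation*}
With $\Sigma =\Gamma _1^2+\dot \Gamma _1-\frac 12\Gamma _1$, it follows that
\begin{align*}
\frac {D^2A}A&=\Sigma \,(p+q)^2-\frac b2\Gamma _1p^2+\Bigl( \Gamma _1-\frac 12\Bigr) q\frac {J'}J,\\
\frac {D^2B}B&=\Bigl( \Gamma _2^2+\dot \Gamma _2+\frac {\Gamma _2}2\Bigr) (p+q)^2+\frac b2\Gamma _2\,p(p+2q)\\
&\qquad +\frac {J''}J+\bigl( (b+1)p+2\Gamma _2(p+q)\bigr) \frac {J'}J .
\end{align*}
Put $n=\frac p{p+q}\in (0,1)$ and $D^2B-kD^2A=\frac {b+1}2RA\,(p+q)^3\,{\mathcal S}$. Since $\Gamma _1-\frac 12=O(y)$ and $\Gamma _2$ is bounded,
\begin{equation*}
{\mathcal S}=\frac {y(1-n)}{1-y}\Bigl[ \Gamma _2^2+\frac b2\Gamma _2\,n(2-n)+\dot \Gamma _2+\frac {\Gamma _2}2+O(\epsilon )\Bigr] -n\Sigma +\frac b2\Gamma _1n^3 ,
\end{equation*}
where the constant in $O(\epsilon )$ depends only on $b$. Now
\begin{align*}
\dot \Gamma _2&=(1-y)(1+x)\Bigl( 2x(1-y)-\frac y2\Bigr) \ge -\frac {1+x}8,\\
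\Sigma &=(1-y)\Bigl[ x\Bigl( \frac 32+2x\Bigr) -y\Bigl( \frac 34+\frac 72x+3x^2\Bigr) \Bigr] .
\end{align*}
As $\Gamma _2\ge 1+x$, we get $\dot \Gamma _2+\frac 12\Gamma _2\ge \frac 38$, which absorbs the term $O(\epsilon )$. Next, $\Gamma _2\ge (1-y)(\frac 32+2x)$ and $(\frac 32+2x)^2\ge x(\frac 72+3x)$. Recalling that $b=x/y$, we obtain
\begin{align*}
\frac {\mathcal S}{x(1-y)}&\ge y(1-n)\Bigl( \frac 72+3x\Bigr) +\Bigl( \frac 32+2x\Bigr) \frac {n(1-n)(2-n)}2\\
&\qquad -n\Bigl( \frac 32+2x\Bigr) +ny\Bigl( \frac 72+3x\Bigr) +\frac {(1+2x)n^3}{4y}\\
&=y\Bigl( \frac 72+3x\Bigr) +\frac {(1+2x)n^3}{4y}-\Bigl( \frac 32+2x\Bigr) \frac {n^2(3-n)}2 .
\end{align*}
By the inequality of the means and since $\sqrt n\,(3-n)\le 2$, this is at least
\begin{equation*}
n^{\frac 32}\Bigl[ \Bigl( \frac 72+10x+6x^2\Bigr) ^{\frac 12}-\Bigl( \frac 32+2x\Bigr) \Bigr] >0 .\qedhere
\end{equation*}
\end{proof}

We fix $\epsilon$ and $s_*$ accordingly, and complete the proof of Proposition~\ref{pConv}~(iii). Apply Lemma~\ref{lIn} with some $\overline s\in (s_*,S)$. For large $a$, the inequalities~\eqref{conv} hold at all zeros in $[s_{j_0},\overline s]$, and one of these zeros, say $s_i$, lies in $(s_*,\overline s)$. Let $s_j$ be any later zero. Since $H$ is nonincreasing on $[s_*,S)$ and $H(s_j)>0$, we have $H>0$ on $[s_i,s_j]$. So~\eqref{sys} is valid for $i\varpi \le \theta \le j\varpi$. The derivatives $(s_\lambda ,R_\lambda )$, taken at fixed $\theta$, solve a linear system with nonnegative off-diagonal coefficients. They are positive at $\theta =i\varpi$, so they remain positive. Furthermore, $\Omega =s_\lambda R_{\lambda \lambda}-R_\lambda s_{\lambda \lambda}$ satisfies
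\begin{equation*}
\frac {d\Omega}{d\theta}=(\partial _sA+\partial _RB)\,\Omega +s_\lambda ^3\,(D^2B-kD^2A)\big|_{k=R_\lambda /s_\lambda} .
\end{equation*}
By Lemma~\ref{lBar}, $\Omega$ remains positive as well. At $\theta =j\varpi$, this is~\eqref{conv}.

\section{The last nodal interval} \label{sLast}

We prove Proposition~\ref{pFold}. Let $h=V^{\frac 1\alpha}=P^\sigma Q^{\frac 1\alpha}$. Since $Q$ is a Laurent polynomial of degree $2$, the function $h_0=Q^{\frac 1\alpha}$ satisfies $h_0''+ch_0'+\frac 1\alpha h_0=(\frac 2\alpha +o(1))h_0$ as $r\to \infty$. Hence $h''>Vh$ near $s=S$. By Proposition~\ref{pConv}, we may choose $a^*\ge a_*$ such that, for $a\ge a^*$ and $m=\Nz (a)$, we have $m\ge j_0$ and
\begin{equation*}
s_m\ge s_*,\qquad c'>0\ \text{ on }[r_m,\infty ),\qquad h''>Vh\ \text{ on }[s_m,S).
\end{equation*}
Let $a\ge a^*$ and $L'(a)=0$. We multiply all profiles, and $L$, by $(-1)^m$, so that $f>0$ on $(r_m,\infty )$. We must show that $L(a)>0>L''(a)$. Set
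\begin{equation*}
\phi =\partial _af,\qquad \varphi =\partial _av=P^\sigma \phi ,\qquad W=V-(\alpha +1)|v|^\alpha ,
\end{equation*}
so that $\varphi ''=W\varphi$. Since $\ell (\phi )=0$, Proposition~\ref{pInf}~(ii) shows that $\varphi \to 0$ as $s\to S$. Differentiating $v(s_m(a))=0$ and $v'(s_m(a))=1/R_m(a)$ with respect to $a$, and using~\eqref{conv} and $v''(s_m)=0$, we find
\begin{equation} \label{init}
\varphi (s_m)>0,\qquad \varphi '(s_m)>0 .
\end{equation}

\emph{Step 1: $\phi >0$ on $[r_m,\infty )$, and $L(a)>0$.}
On $(r_m,\infty )$ the function $Pf'$ is decreasing, and $f\to 0$. So $f'$ changes sign exactly once, at some point $r'$. The function $Z=P(f'\phi '-f''\phi )$ satisfies $Z'=c'Pf'\phi$, and $Z\to 0$ at $\infty$ by~\eqref{wr} applied to $f'$. At $r_m$ we have $Z=Pf'(\phi '+c\phi )>0$, because $\phi >0$ and $\phi '+\sigma c\phi >0$ by~\eqref{init}.

Suppose $\phi$ has a first zero $r''>r_m$. If $r''\le r'$, then $Z$ increases on $(r_m,r'')$, while $Z(r'')=Pf'\phi '\le 0$. This is absurd. If $r''>r'$, then $Z(r'')>0$, and $Z$ increases beyond $r''$ as long as $\phi <0$. At a next zero of $\phi$ we would have $Z<0$, so there is none. Hence $Z$ increases on $(r'',\infty )$, which contradicts $Z\to 0$. Thus $\phi >0$, and in particular $c_\phi >0$.

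Now $v'\varphi -v\varphi '$ is positive at $s_m$, has the derivative $\alpha v^{\alpha +1}\varphi >0$, and tends to $c_\phi L(a)$ by~\eqref{wr}. So $L(a)>0$. Proposition~\ref{pInf}~(i), with $r_0>r_m$, then shows that $L$ is $C^2$ near $a$ and that~\eqref{wr} applies to $\partial _a^2f$. Consequently the function $K=\varphi \,\partial _a\varphi '-\varphi '\,\partial _a\varphi$, which is continuous on $[s_m,S)$, satisfies
\begin{equation} \label{K}
K'=-\alpha (\alpha +1)v^{\alpha -1}\varphi ^3<0\ \text{ on }(s_m,S),\qquad \lim _{s\to S}K(s)=c_\phi L''(a).
\end{equation}
It remains to find one point of $[s_m,S)$ at which $K\le 0$.

\emph{Step 2: the value of $K$ at $s_m$.}
The quotient $K/\varphi ^3$ does not change under a change of the parameter $a$, so we may compute it with the parameter $\xi =s_m$. Let $\omega (\xi )=1/R_m$. We differentiate the identities $v(\xi ,\xi )=0$ and $v_s(\xi ,\xi )=\omega (\xi )$ twice. At $s=\xi$ we have $v_{ss}=0$, $v_{sss}=Vv_s$ and $v_{ss\xi}=Vv_\xi$, and we obtain
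\begin{equation*}
v_\xi =-\omega ,\qquad v_{s\xi}=\omega ',\qquad v_{\xi \xi}=-2\omega ',\qquad v_{s\xi \xi}=\omega ''+V\omega .
\end{equation*}
Therefore, by~\eqref{conv},
\begin{equation} \label{K0}
\frac K{\varphi ^3}=\frac V\omega +\frac {\omega ''}{\omega ^2}-\frac {2\omega '^2}{\omega ^3}=\frac V{v'}-\frac {d^2R_m}{ds_m^2}<\frac W{v'}\qquad \text{at }s=s_m .
\end{equation}

\emph{Step 3: conclusion.}
We have $W(s_m)>0$. If $W$ stayed positive, $\varphi$ would be increasing by~\eqref{init} and could not tend to $0$. So $W$ has a first zero $s^*\in (s_m,S)$. On $[s_m,s^*]$ we have $\varphi ''\ge 0$ and $v''\ge Wv\ge 0$, hence $\varphi '>0$ and $v'>0$. Moreover $W/V=1-(\alpha +1)(v/h)^\alpha$, so $v'h-vh'\ge 0$ at $s^*$. Since
\begin{equation*}
(v'h-vh')'=vh\Bigl( V-v^\alpha -\frac {h''}h\Bigr) <0,
\end{equation*}
it follows that $v/h$ is increasing, and $W/V$ decreasing, on $[s_m,s^*]$.

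The function $\Theta =v'\varphi '-v''\varphi$ satisfies $\Theta (s_m)>0$ and $\Theta '=-V'v\varphi$. Since $\varphi$ and $V'/V$ increase and $W/V$ decreases, we get for $s\in [s_m,s^*]$
\begin{equation*}
-W(s)\Theta (s)\le W(s)\int _{s_m}^sV'v\varphi \le V'(s)\varphi (s)\int _{s_m}^sWv\le V'(s)\varphi (s)v'(s).
\end{equation*}
Together with~\eqref{K} and $W'=V'-\alpha (\alpha +1)v^{\alpha -1}v'$, this yields
\begin{equation*}
\Bigl( K-\frac {W\varphi ^3}{v'}\Bigr) '=-\frac {\varphi ^2}{v'^2}\bigl( V'\varphi v'+W\Theta +2Wv'\varphi '\bigr) \le 0\qquad \text{on }(s_m,s^*].
\end{equation*}
By~\eqref{K0}, $K(s^*)<0$. Hence $L''(a)<0$, and Proposition~\ref{pFold} is proved.

\section{Asymptotic behavior near the last zero} \label{sAs}

This section contains the proof of Proposition~\ref{pAs}. We often omit the index $k$.

\subsection{Proof of Proposition~\ref{pAs}~(i)}
Since $m_k\to \infty$, we may assume $a\to \infty$. Let $\delta _k=S-s(\overline r_k)$ and
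\begin{equation*}
\widehat v_k(\xi )=\delta _k^b\,v(S-\delta _k\xi ),\qquad 1\le \xi \le \frac {S-s_*}{\delta _k} .
\end{equation*}
This function solves~\eqref{veq} with the potential $\widehat V_k(\xi )=\delta _k^2V(S-\delta _k\xi )$. By~\eqref{Vas}, $\widehat V_k\to b(b+1)\xi ^{-2}$ locally uniformly, $0<\widehat V_k\le C\xi ^{-2}$ and $0<-\widehat V_k'\le C\xi ^{-3}$. Moreover $\widehat v_k(1)=0$, and $|\widehat v_k'(1)|\to d\gamma ^{-b-1}$ by~\eqref{Sms} and~\eqref{dR}. So, up to sign, $\widehat v_k$ converges in $C^1_{\rm loc}$ to a limit which depends only on $d$.

The energy $\widehat H_k=\delta _k^{2b+2}H$ is nondecreasing in $\xi$, hence bounded away from $0$. From $|\widehat v_k|^{\alpha +2}\le C(\widehat H_k+\widehat v_k^2)$ we get $\widehat v_k^2\le C\widehat H_k$, and so $0\le \widehat H_k'\le C\xi ^{-3}\widehat H_k$. Thus $\widehat H_k$, $\widehat v_k$ and $\widehat v_k'$ are uniformly bounded, and the variation of $\widehat H_k$ beyond $\xi$ is $O(\xi ^{-2})$. It follows that, for each fixed $s\in [s_*,S)$, the number $\delta _k/w(s)=(2\widehat H_k)^{\frac 1{2b+2}}$ converges to one and the same limit $\omega _d>0$, determined by $d$. In particular $w(s)\to 0$, so $\delta _k\frac {d\theta}{ds}\to \omega _d$ by~\eqref{sys}. Also $0<\delta _k\frac {d\theta}{ds}\le \delta _k\rho \le C$ on $[s_*,s(\overline r_k)]$. Lemma~\ref{lIn}, with $\overline s=s_*$, extends this bound to $[s_{j_0},s_*]$ and the convergence to every $s\in (0,s_*]$. By dominated convergence,
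\begin{equation*}
\varpi (m_k-j_0)\,\delta _k=\int _{s_{j_0}}^{s(\overline r_k)}\delta _k\frac {d\theta}{ds}\,ds\to \omega _dS .
\end{equation*}
This proves (i), with ${\mathcal A}(d)=\omega _dS/\varpi$.

\subsection{The limiting equation} \label{ssLim}
Let $\overline r_k\to \infty$, $d_k\to d>0$ and $f=f_{\overline r_k,d_k}$. Set
\begin{equation*}
\Lambda =\frac {\overline r_k^2}4,\qquad Y=\frac {r^2}4=\Lambda +x,\qquad F(x)=(2\Lambda )^{-b}r^bf(r).
\end{equation*}
Equation~\eqref{zeq} becomes
\begin{equation} \label{Feq}
F''+\Bigl( 1+\frac {N-2b}{2Y}\Bigr) F'-\frac \beta {4Y^2}F+\frac {\Lambda ^2}{Y^2}|F|^\alpha F=0,
\end{equation}
with $F(0)=0$, $F'(0)=d_k$. Hence $F\to F_d$ in $C^1_{\rm loc}([0,\infty ))$. In the variable $x$, the coefficients of~\eqref{lin} converge locally uniformly to those of
\begin{equation} \label{modlin}
\phi ''+\phi '+(\alpha +1)|F_d|^\alpha \phi =0,
\end{equation}
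and $\frac d{dx}\log P\to 1$. Note that $F_d'$ solves~\eqref{modlin}, and that $F_d,F_d'\to 0$ at $\infty$ because of the damping in~\eqref{model}.

Suppose in addition that $F_d>0$ on $(0,\infty )$ and $f>0$ on $(\overline r_k,\infty )$. We claim that, for every sufficiently large $x_2$,
\begin{equation} \label{Wpos}
W=P^{2\gamma}\bigl( Q-(\alpha +1)f^\alpha \bigr) >0\quad \text{for all }x\ge x_2,\text{ if $k$ is large.}
\end{equation}
Indeed, $e^xF_d'$ is decreasing and $F_d\to 0$, so $F_d'(x_2)<0$ and $F_d(x_2)$ is small when $x_2$ is large. For large $k$, $f'$ is then negative at $x_2$, hence also beyond $x_2$. There we have $f^\alpha \le \Lambda F(x_2)^\alpha$ and $Q\ge \frac 12\sigma (1-\sigma )\Lambda$, which gives~\eqref{Wpos}.

\subsection{Proof of Proposition~\ref{pAs}~(ii)}
Let $d\in \Ds$. As long as $F>0$, the function $\zeta =F^{-\alpha}$ satisfies
\begin{equation} \label{zeta}
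\zeta ''+\zeta '=\frac {\alpha \Lambda ^2}{Y^2}+\Bigl( 1+\frac 1\alpha \Bigr) \frac {\zeta '^2}\zeta -\frac {N-2b}{2Y}\zeta '-\frac {\alpha \beta}{4Y^2}\zeta .
\end{equation}
Equivalently, $G=\frac {Y^2}{\alpha \Lambda ^2}\zeta '$ solves
\begin{equation} \label{Geq}
G'+\Bigl( 1+\frac {N-2b-4}{2Y}-\Bigl( 1+\frac 1\alpha \Bigr) \frac {\zeta '}\zeta \Bigr) G=1-\frac {\beta \zeta}{4\Lambda ^2} .
\end{equation}
For $\zeta _d=F_d^{-\alpha}$ we have $\zeta _d'/\zeta _d\to 0$, hence $\zeta _d''+(1+o(1))\zeta _d'=\alpha$, and so $\zeta _d'\to \alpha$ as $x\to \infty$. Fix $x_0\ge 2$ such that $|\zeta _d'(x_0)-\alpha |<\frac \alpha 4$ and $\zeta _d(x_0)>8(\alpha +1)$. For large $k$, $F>0$ on $(0,x_0]$ and $|G(x_0)-1|<\frac 14$. As long as $\frac 12\le G\le 2$, we have $\zeta (x_0)\le \zeta \le C\Lambda$. The coefficient of $G$ in~\eqref{Geq} then lies in $[\frac 34-o(1),1+o(1)]$, and the right-hand side is $1+o(1)$. So $G$ cannot leave $[\frac 12,2]$. In particular $F$ stays positive, and $\ell =\ell (\overline r_k,d_k)$ exists and is positive, with $\zeta (\infty )=4\Lambda ^2\ell ^{-\alpha}$.

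For $x\ge x_0$, the bounds on $G$ show that $\zeta$ is comparable to $\Lambda x/Y$, that is, to $\min \{ x,\Lambda \}$. Hence $\zeta '/\zeta \le C/x$, and~\eqref{Geq} yields $G=1+O(\frac 1x+\frac 1\Lambda )$. It follows that
\begin{equation*}
\zeta '=\frac {\alpha \Lambda ^2}{Y^2}\bigl( 1+O(\varrho )\bigr) ,\qquad \zeta =\frac {\alpha \Lambda x}Y\bigl( 1+O(\varrho )\bigr) ,\qquad \varrho =\frac {\log x}x+\frac {\log \Lambda}\Lambda .
\end{equation*}
We insert this in the right-hand side of~\eqref{zeta} and integrate over $(x_1,\infty )$, where $x_1\ge x_0$ is fixed. As $k\to \infty$,
\begin{equation*}
\int _{x_1}^\infty \frac {\Lambda ^2}{Y^2}\,dx=\Lambda -x_1+o(1),\qquad \int _{x_1}^\infty \frac {\Lambda ^3}{xY^3}\,dx=\log \frac \Lambda {x_1}-\frac 32+o(1),
\end{equation*}
while the integrals of $\Lambda ^2Y^{-3}$ and $\Lambda xY^{-3}$ tend to $\frac 12$. Therefore
\begin{multline*}
\zeta (\infty )-\alpha \Lambda -(\alpha +1)\log \Lambda \\
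=\zeta _d(x_1)+\zeta _d'(x_1)-\alpha x_1-(\alpha +1)\log x_1+C_0+O\Bigl( \frac {\log x_1}{x_1}\Bigr) +o(1),
\end{multline*}
where $C_0=C_0(N,\alpha )$, and the $O$-term is uniform in $k$ and $x_1$. We let $k\to \infty$ and then $x_1\to \infty$. This shows that the left-hand side converges to a finite limit which depends only on $d$. Since $\alpha \ell ^\alpha =4\alpha \Lambda ^2/\zeta (\infty )$, the same is true of $\alpha \ell ^\alpha -4\Lambda +4(1+\frac 1\alpha )\log \Lambda$. This is the required expansion.

By Proposition~\ref{pInf}~(i), $\partial _{\overline r}\ell =\ell (\chi )$, where $\chi =\partial _{\overline r}f_{\overline r,d}$ is the solution of~\eqref{lin} with
\begin{equation*}
\chi (\overline r)=-f'(\overline r),\qquad \chi '(\overline r)=\Bigl( c(\overline r)+\frac {b+1}{\overline r}\Bigr) f'(\overline r).
\end{equation*}
As a function of $x$, $\chi /f'(\overline r)$ therefore converges to $-F_d'/d$ in $C^1_{\rm loc}$. Since $F_d''/F_d'=-1+\alpha /\zeta _d'\to 0$, the function $-e^{\sigma x}F_d'$ and its derivative are positive at any sufficiently large point $x_2$. For large $k$, the same holds for $P^\sigma \chi$. By~\eqref{Wpos}, $P^\sigma \chi$ is then a positive, increasing, convex function of $s$ beyond $x_2$. Proposition~\ref{pInf}~(ii) excludes $\ell (\chi )=0$, and so $\ell (\chi )>0$.

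\subsection{Proof of Proposition~\ref{pAs}~(iii)}
We use the notation of Section~\ref{sLast}, and let $d_k$ be the reduced slope at $\overline r_k$. Suppose $d_k\to \infty$ along a subsequence. Then $w_m/(S-s_m)\to 0$ by~\eqref{Sms} and~\eqref{dR}, so $w_m^bv(s_m+w_m\xi )\to \Phi (\xi )$ locally uniformly, by~\eqref{Vas}. This is impossible because $s_m$ is the last zero. Next, by Step~3 of Section~\ref{sLast}, $(\alpha +1)f^\alpha =Q$ at some point beyond $\overline r_k$. Since~\eqref{en} is nonincreasing, $f'(\overline r_k)^2\ge C^{-1}\overline r_k^{\,2b+2}$. Hence, along a subsequence, $d_k\to d\in (0,\infty )$. The function $F_d$ is nonnegative, hence positive, on $(0,\infty )$.

For large $x$, the function $\xi =-F_d'/F_d$ is positive and solves $\xi '=\xi (\xi -1)+F_d^\alpha$. Since it does not blow up and $F_d\to 0$, it tends to $0$ or to $1$. We have to exclude the limit $1$.

Normalize $\phi =\partial _af$ by $\phi ^2+\phi _x^2=1$ at $x=0$. Along a subsequence, $\phi$ converges to a solution $\phi _\infty \ge 0$ of~\eqref{modlin}, with $\phi _\infty '(0)+\sigma \phi _\infty (0)\ge 0$ by~\eqref{init}. Since $\sigma <1$ and $\phi _\infty \not \equiv 0$, the constant
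\begin{equation} \label{wrc}
e^x(F_d'\phi _\infty '-F_d''\phi _\infty )=d\,\bigl( \phi _\infty '(0)+\phi _\infty (0)\bigr)
\end{equation}
is positive. Beyond the point $x_2$ of~\eqref{Wpos}, the function $\varphi =P^\sigma \phi$ is positive, convex in $s$, and tends to $0$. So it is nonincreasing. Thus $\phi _\infty =O(e^{-\sigma x})$, and then $\phi _\infty '=O(e^{-\sigma x})$ by~\eqref{modlin}. If $\xi \to 1$, then $F_d'$ and $F_d''$ are $O(e^{-(1-\frac \sigma 2)x})$, and the left-hand side of~\eqref{wrc} tends to $0$. This contradiction shows that $d\in \Ds$.

\section{Exponents close to the Sobolev exponent} \label{sFour}

We now prove Theorem~\ref{tFour}. Let $N\ge 7$ and $\alpha _*=\frac 4{N-2}$, and let $L_*$ be the function $L$ for $\alpha =\alpha _*$. For any $\alpha$, the function $z(\tau )=r^bf_a(r)$, $\tau =\log r$, and its energy~\eqref{EF} satisfy
\begin{equation} \label{zt}
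z''+\Bigl( \frac {e^{2\tau}}2-\kappa \Bigr) z'-\beta z+|z|^\alpha z=0,\qquad E'=\Bigl( \kappa -\frac {e^{2\tau}}2\Bigr) z'^2,
\end{equation}
and $E(-\infty )=0$. The additional solutions come from the fact that, for $\alpha =\alpha _*$ and large $a$, the profile contains at least two concentrating bubbles. Such towers are well known in related problems, see~\cite{DDM}, and~\cite{DMW,SWZ} for the critical heat equation with $N\ge 7$.

\begin{lemma} \label{lCrit}
Let $\alpha =\alpha _*$. Then $f_a>0$ and $L_*(a)>0$ for all $a>0$, and there exist $0<\overline a_1<\overline a_2<\overline a_3$ such that $L_*(\overline a_2)<\min \{ L_*(\overline a_1),L_*(\overline a_3)\}$.
\end{lemma}

\begin{proof}
Here $\kappa =0$, $b=\frac {N-2}2>2$ and $\beta =b^2$. So $E$ is negative and decreasing, $z$ and $z'$ are bounded uniformly in $a$, and $b^2z^2\ge -2E$. This gives the first assertion. By Proposition~\ref{pInf}~(i), $L_*$ is analytic on $(0,\infty )$. It is not constant since $L_*(0)=0$, so its critical points are isolated.

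Let $\iota (a)$ be the number of zeros of $\phi =\partial _af_a$. The proof of Proposition~\ref{pInf}~(iii) shows that $\iota$ is finite and takes only the values $\iota (a)$, $\iota (a)+1$ near any $a>0$. Where $L_*'\ne 0$, $\iota$ is locally constant and $L_*'$ has the sign of $(-1)^\iota$. If $a$ is so small that $\frac 1\alpha +(\alpha +1)a^\alpha <\frac N2$, then $\iota (a)=0$, by Sturm comparison with $e^{-\frac {r^2}4}$. We show below that $\iota (a)\ge 2$ for large $a$. It follows that some critical point has $\iota =1$ on its left and $\iota =2$ on its right. This point is a strict local minimum of $L_*$, which proves the lemma.

Let $\tau _0=-\frac 1b\log a$. As $a\to \infty$, $z(\tau _0+\cdot )$ converges in $C^1_{\rm loc}$ to a positive solution $z_\infty$ of $z''-b^2z+z^{\alpha +1}=0$ with zero energy, that is, to a homoclinic orbit. By~\eqref{zt}, $E\le -C^{-1}e^{2\tau _0}$ on $[\tau _0,\infty )$, and therefore
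\begin{equation} \label{low}
z(\tau )\ge C^{-1}e^{\tau _0},\qquad \tau \ge \tau _0 .
\end{equation}
Choose $\vartheta \in (0,1)$ and $b'<b$ with $\vartheta b'>2$, and $\delta >0$ with $b^2-\delta ^\alpha >b'^2$. Let $\tau _1=\tau _0+C_1$, where $C_1>0$ is such that $z_\infty <\delta$ on $[C_1,\infty )$, and let $\tau _2=(1-\vartheta )\tau _0$. Suppose $z\le \delta$ on $[\tau _1,\tau _2]$. Since $\tau _2\to -\infty$, for large $a$ the maximum principle gives
\begin{equation*}
z(\tau )\le \delta e^{-b'(\tau -\tau _1)}+\delta e^{-b'(\tau _2-\tau )}
\end{equation*}
on this interval. At the midpoint we get $z\le Ce^{\frac {\vartheta b'}2\tau _0}$, contradicting~\eqref{low}. So there is a first $\tau _3\in (\tau _1,\tau _2)$ with $z(\tau _3)=\delta$, and $\tau _3-\tau _0\to \infty$. Since $|E(\tau _3)|\le Ce^{2\tau _3}\to 0$, every subsequential limit of $z(\tau _3+\cdot )$ is a translate of $z_\infty$.

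After normalization and along subsequences, the translates of $r^b\phi$ by $\tau _0$ and by $\tau _3$ converge to nontrivial solutions of $\psi ''-b^2\psi +(\alpha +1)z_\infty ^\alpha \psi =0$, or of a translate of this equation. Every such solution changes sign. Otherwise the form $\int (\psi '^2+b^2\psi ^2-(\alpha +1)z_\infty ^\alpha \psi ^2)$ would be nonnegative on $H^1(\R )$, whereas its value at $z_\infty$ is $-\alpha \int z_\infty ^{\alpha +2}$. Hence $\iota (a)\ge 2$ for large $a$.
\end{proof}

\begin{proof}[Proof of Theorem~$\ref{tFour}$]
Let $I$ be an open interval whose closure lies strictly between $L_*(\overline a_2)$ and $\min \{ L_*(\overline a_1),L_*(\overline a_3)\}$. We claim that, for $\alpha <\alpha _*$ close to $\alpha _*$, there are positive numbers $a^1,a^2,a^3$, with $a^2$ between $a^1$ and $a^3$, such that
\begin{equation} \label{shadow}
\Nz (a^i)=m,\qquad |L(a^i)|\to L_*(\overline a_i)\quad \text{as }\alpha \uparrow \alpha _* .
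\end{equation}
Assume this, and let $\mu \in I$. The components of $\{ a>0;\ |L(a)|>\mu \}$ which contain $a^1$ and $a^3$ are bounded by Theorem~\ref{tL}, and their closures are separated by $a^2$. At their four endpoints $|L|=\mu$, and $\Nz =m$ by Proposition~\ref{pInf}~(iii). The theorem follows.

If $m=0$, then~\eqref{shadow} holds with $a^i=\overline a_i$, by Proposition~\ref{pInf}~(i). Let $m\ge 1$. Fix $0<\delta <\min _{[\overline a_1,\overline a_3]}L_*$ such that $(\alpha +1)\delta ^\alpha <\beta$ for $\alpha$ near $\alpha _*$. By~\eqref{zt}, $|z|''>0$ at every critical point where $0<|z|\le \delta$. Hence, starting from a zero or from $\tau =-\infty$, we have $|z|'>0$ as long as $|z|\le \delta$. Moreover, by the maximum principle:

\smallskip
$(*)$ for $\alpha =\alpha _*$ and $T\in \R$, equation~\eqref{zt} has at most one solution with $0\le z\le \delta$ on $(-\infty ,T]$ and $z(T)=\delta$.
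\smallskip

For $\alpha =\alpha _*$ and $a\in [\overline a_1,\overline a_3]$, the first time at which $z=\delta$ is thus a continuous, injective function of $a$. If $T_i$ is its value at $\overline a_i$, then $T_2$ lies between $T_1$ and $T_3$.

For $\alpha <\alpha _*$, let $T(a)$ be the first time after the $m$-th zero at which $|z|=\delta$. This function is defined on an open set, and is continuous. Since $|z|$ exceeds $\delta$ between two zeros, Proposition~\ref{pConv}~(i) shows that $T(a)$ is defined for large $a$ and tends to $-\infty$ as $a\to \infty$. Let $(\widehat a,\infty )$ be the unbounded component of its domain. Then $T(a)\to +\infty$ as $a\downarrow \widehat a$. Otherwise, since $|z|\le ae^{b\tau}$, we would have $\widehat a>0$, and $T$ would be defined at $\widehat a$ by continuous dependence. We can therefore choose $a^i$ with $T(a^i)=T_i$ and $a^2$ between $a^1$ and $a^3$.

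Let $z$ correspond to $a^i$, and let $\overline \tau <T_i$ be its $m$-th zero. The energy $E$ first increases and then decreases, and $E(\overline \tau )>0$. So $E>0$ on $(-\infty ,\overline \tau ]$. There, every critical point of $z$ has $|z|^\alpha >\beta$ and is a strict local maximum of $|z|$, so each nodal interval contains only one. As long as $E\le 1$, the functions $z$ and $z'$ are bounded, and we deduce that $\int z'^2\le Cm$ and $E\le Cm\kappa$. Since $\kappa \to 0$ as $\alpha \uparrow \alpha _*$, we conclude that $z'(\overline \tau )\to 0$. The coefficients of~\eqref{zt} are bounded on $(-\infty ,T_i]$, so this forces $\overline \tau \to -\infty$. Now $0\le (-1)^mz\le \delta$ on $[\overline \tau ,T_i]$. By compactness and~$(*)$, the Cauchy data of $(-1)^mz$ at $T_i$ converge to those of the solution with $\alpha =\alpha _*$ and $a=\overline a_i$. That solution is bounded away from $0$ on $[T_i,\infty )$, and~\eqref{shadow} follows from Proposition~\ref{pInf}~(i).
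\end{proof}

\appendix

\section{Nonexistence beyond the subcritical range} \label{sApp}

For $(N-2)\alpha \ge 4$, it is noted in~\cite{CDNW} that no radially symmetric self-similar solution exists when $|\mu |$ is large, because radial profiles have constant sign. The Pohozaev identity, in its Emden--Fowler form, shows that symmetry plays no role here.

\begin{proposition}
Suppose $(N-2)\alpha \ge 4$. If $f\in C^2(\R^N)$ solves~\eqref{ell} and $|x|^{\frac 2\alpha}f(x)\to \mu \ne 0$ as $|x|\to \infty$, then $|\mu |^\alpha <\frac {\alpha +2}2\beta$.
\end{proposition}

\begin{proof}
Let $z(\tau ,\omega )=r^bf(r\omega )$ for $r=e^\tau$ and $|\omega |=1$, and
\begin{equation*}
E(\tau )=\int _{|\omega |=1}\Bigl( \frac 12z_\tau ^2-\frac 12|\nabla _\omega z|^2-\frac \beta 2z^2+\frac {|z|^{\alpha +2}}{\alpha +2}\Bigr) d\omega .
\end{equation*}
Then $E(-\infty )=0$ and $E'=(\kappa -\frac 12e^{2\tau})\int z_\tau ^2$. Since $\kappa \le 0$ and $z_\tau \not \equiv 0$, we have $\lim _{\tau \to \infty}E<0$.

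Let $u$ be the self-similar solution with profile $f$. The function $u-\mu |x|^{-b}$, extended by $0$ for $t\le 0$, is continuous on $\R \times (\R^N\setminus \{ 0\} )$ and solves the heat equation there with a locally bounded right-hand side. Its spatial gradient is therefore continuous. Since $z(\tau ,\omega )=u(e^{-2\tau},\omega )$, it follows that $z\to \mu$ and $\nabla _\omega z\to 0$ uniformly as $\tau \to \infty$. Hence $\frac 1{\alpha +2}|\mu |^{\alpha +2}-\frac \beta 2\mu ^2<0$.
\end{proof}

\end{document}
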